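\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\corr}{\mathrm{CORR}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{An Injective Proof that the Correlation Polytope\\
has Extension Complexity at Least $1.5^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Kaibel and Weltge that every
polyhedron projecting onto the $n\times n$ correlation polytope has at least
$1.5^n$ facets. Their induction over coverings is replaced by the choice of one
maximal set: each of the $3^n$ pairs of disjoint subsets of $\{1,\dots,n\}$ can
be read off from a facet together with a single subset. The same argument gives
their bound on the rectangle covering number of the unique-disjointness matrix.
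\end{abstract}

\section{Introduction}

A polytope with many facets may be the image, under an affine map, of a
polyhedron with few. The least number of facets of such a polyhedron is called
the \emph{extension complexity} of the polytope. Fiorini, Massar, Pokutta,
Tiwary, and de~Wolf~\cite{FMPTW} proved that this number is exponential in $n$
for the \emph{correlation polytope}
\[
    \corr(n) := \conv\bigl\{ xx^{\mathsf T} : x\in\{0,1\}^n \bigr\}.
\]
Superpolynomial lower bounds for traveling salesman polytopes and for families
of stable set and knapsack polytopes follow by
reductions~\cite{FMPTW,AvisTiwary,PokuttaVanVyve}.

The argument in~\cite{FMPTW} combines the framework of
Yannakakis~\cite{Yannakakis} with a communication lower bound that
de~Wolf~\cite{deWolf} derived from work of Razborov~\cite{Razborov}.
Information-theoretic proofs were given in~\cite{BravermanMoitra,BraunPokutta}.
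The simplest proof that we know of is due to Kaibel and Weltge~\cite{KW}, who
obtained the bound $1.5^n$. They turn the facets of an extension into a covering
of the pairs of disjoint subsets of $\{1,\dots,n\}$ by so-called valid
families, and they show by induction on $n$ that a valid family has at most
$2^n$ members. The inductive step constructs two subfamilies and checks that
they exhaust the family, that deleting the element $n$ is injective on each,
and that both images are valid again. Expositions can be found
in~\cite[Sect.~5.4.5]{Roughgarden} and, in terms of block matrices,
in~\cite[Sect.~2.2]{FawziParrilo}. The generalizations
in~\cite{FawziParrilo,GiraoSnyder} are inductive as well.

In this note we show that neither the induction nor the coverings are needed.
We encode a disjoint pair by a facet and one inclusion-wise maximal set, and we
recover the pair by an explicit formula that takes two sentences to verify. This
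encoding is our contribution. The polyhedral lemma that precedes it is known,
and the idea of comparing $3^n$ with $2^n$ comes from~\cite{KW}. As in that
paper, one textbook fact is used without proof: each nonempty proper face of a
polyhedron is an intersection of facets~\cite[Sect.~8.4]{Schrijver}.

\section{The Main Proof}

Let $n\ge1$ and $[n]:=\{1,\dots,n\}$. For $c\subseteq[n]$, write $y^c$ for the
vertex of $\corr(n)$ whose entry $y^c_{ij}$ is $1$ if $i,j\in c$ and $0$
otherwise. Fix a polyhedron $Q$ and an affine map $p$ with $p(Q)=\corr(n)$, and
for each $c\subseteq[n]$ pick a point $z^c\in Q$ with $p(z^c)=y^c$.

All the geometry is in the following lemma. Its proof is the argument
of~\cite{KW}, based on the inequalities used in~\cite{FMPTW}.

\begin{lemma}\label{lem:facet}
For any disjoint $a,b\subseteq[n]$, some facet of $Q$ misses $z^b$ and contains
every $z^c$ with $|a\cap c|=1$.
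\end{lemma}

\begin{proof}
The affine function
$\ell(y):=1-2\sum_{i\in a}y_{ii}+\sum_{i,j\in a}y_{ij}$ satisfies
$\ell(y^c)=(1-|a\cap c|)^2$, so it is nonnegative on $\corr(n)$. Hence
$F:=\{z\in Q:\ell(p(z))=0\}$ is a face of $Q$ that misses $z^b$ and contains
every $z^c$ with $|a\cap c|=1$. If $a\ne\emptyset$, then $F$ is nonempty and
thus an intersection of facets, one of which must miss $z^b$. If $a=\emptyset$,
only the condition on $z^b$ remains, and we take for $F$ instead the preimage
in $Q$ of any vertex other than $y^b$.
\end{proof}

\begin{theorem}[Kaibel and Weltge]\label{thm:main}
For every $n\ge1$, the polytope $\corr(n)$ has extension complexity at
least~$1.5^n$.
\end{theorem}

\begin{proof}
For a facet $G$ of $Q$ and a set $T\subseteq[n]$, put
\[
    U_G(T):=\bigcup\,\{c\subseteq T : z^c\notin G\}.
\]
Given disjoint $a,b\subseteq[n]$, take a facet $G$ as in
Lemma~\ref{lem:facet}. Since $z^b\notin G$, we have $U_G(b)=b$. We can
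therefore choose an inclusion-wise maximal set $T\subseteq[n]\setminus a$ with
$U_G(T)=b$. We claim that
\begin{equation}\label{eq:decode}
    a=\bigl\{\,i\in[n]\setminus T : U_G(T\cup\{i\})=b\,\bigr\}.
\end{equation}
If $i\in a$, then every $c\subseteq T\cup\{i\}$ that contains $i$ has
$a\cap c=\{i\}$ and hence $z^c\in G$, so that $U_G(T\cup\{i\})=U_G(T)=b$.
If $i\notin a\cup T$, then $U_G(T\cup\{i\})\ne b$ by the maximality of $T$.

Thus $(G,T)$ determines first $b=U_G(T)$ and then, by~\eqref{eq:decode}, the
set $a$. There are $3^n$ disjoint pairs $(a,b)$ and $2^n$ sets $T$, so $Q$ has
at least $3^n/2^n$ facets.
\end{proof}

\section{Remarks on Related Results}

\subsubsection*{Rectangles and Communication Complexity}

The \emph{unique-disjointness matrix} has its rows and columns indexed by the
subsets of $[n]$. Its entry at $(a,b)$ is $1$ if $a\cap b=\emptyset$, is $0$ if
$|a\cap b|=1$, and is unspecified otherwise. Let $A\times B$ be a rectangle
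without $0$-entries, and replace $U_G(T)$ in the proof of
Theorem~\ref{thm:main} by the union of the members of $B$ contained in $T$. The
proof then encodes each disjoint pair in $A\times B$ by the set $T$ alone, so
the rectangle has at most $2^n$ entries equal to $1$. This recovers the other
two bounds of~\cite{KW}: covering the $1$-entries takes at least $1.5^n$ such
rectangles, and unique disjointness requires at least $n\log_2 1.5\ge 0.58\,n$
bits of nondeterministic communication. Sergeev~\cite{Sergeev} recently showed
that $n^{O(1)}1.5^n$ rectangles suffice, so the base $1.5$ is optimal for this
covering problem.

Fawzi and Parrilo~\cite{FawziParrilo} also work with injections defined on
disjoint pairs, under the name of uniform coverings. To rederive the bound
$2^n$, they construct one for $n=1$ and pass to larger $n$ by induction.
Unwinding the induction of~\cite{KW} likewise assigns $n$ bits to each pair,
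but through a binary tree of recursively defined families.
Formula~\eqref{eq:decode} refers only to the given family $B$.

\subsubsection*{The Analogy with Matroids}

Our choice of $T$ was suggested by matroid theory. A circuit and a cocircuit
never share exactly one element, and this is one of the axioms of
Minty~\cite{Minty}. If $B$ consists of the unions of circuits of a matroid on
$[n]$, then the sets $a$ that meet no member of $B$ in exactly one element are
the complements of flats. In this case $T$ is obtained by adding to $b$ a basis
of the flat $[n]\setminus a$ with $b$ contracted, and~\eqref{eq:decode} is the
familiar statement that $T$ spans this flat. The proof of
Theorem~\ref{thm:main} rests on the observation that~\eqref{eq:decode} needs no
matroid structure on $B$.

\begin{thebibliography}{99}

\bibitem{FMPTW}
S.~Fiorini, S.~Massar, S.~Pokutta, H.~R. Tiwary, R.~de~Wolf, Linear vs.\
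semidefinite extended formulations: exponential separation and strong lower
bounds, in: Proc.\ STOC 2012, pp.~95--106.

\bibitem{AvisTiwary}
D.~Avis, H.~R. Tiwary, On the extension complexity of combinatorial polytopes,
in: Proc.\ ICALP 2013, LNCS 7965, Springer, pp.~57--68.

\bibitem{PokuttaVanVyve}
S.~Pokutta, M.~Van Vyve, A note on the extension complexity of the knapsack
polytope, Oper.\ Res.\ Lett.\ 41 (2013) 347--350.

\bibitem{Yannakakis}
M.~Yannakakis, Expressing combinatorial optimization problems by linear
programs, J.~Comput.\ Syst.\ Sci.\ 43 (1991) 441--466.

\bibitem{deWolf}
R.~de~Wolf, Nondeterministic quantum query and communication complexities,
SIAM J.\ Comput.\ 32 (2003) 681--699.

\bibitem{Razborov}
A.~A. Razborov, On the distributional complexity of disjointness, Theoret.\
Comput.\ Sci.\ 106 (1992) 385--390.

\bibitem{BravermanMoitra}
M.~Braverman, A.~Moitra, An information complexity approach to extended
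formulations, in: Proc.\ STOC 2013, pp.~161--170.

\bibitem{BraunPokutta}
G.~Braun, S.~Pokutta, Common information and unique disjointness, in: Proc.\
FOCS 2013, pp.~688--697.

\bibitem{KW}
V.~Kaibel, S.~Weltge, A short proof that the extension complexity of the
correlation polytope grows exponentially, Discrete Comput.\ Geom.\ 53 (2015)
397--401; arXiv:1307.3543.

\bibitem{Roughgarden}
T.~Roughgarden, Communication complexity (for algorithm designers),
arXiv:1509.06257 (2015).

\bibitem{FawziParrilo}
H.~Fawzi, P.~A. Parrilo, Exponential lower bounds on fixed-size psd rank and
semidefinite extension complexity, arXiv:1311.2571 (2013).

\bibitem{GiraoSnyder}
A.~Gir\~ao, R.~Snyder, Disjoint pairs in set systems with restricted
intersection, arXiv:1706.06994 (2017).

\bibitem{Schrijver}
A.~Schrijver, Theory of Linear and Integer Programming, Wiley, 1986.

\bibitem{Sergeev}
I.~S. Sergeev, Upper bounds for the monotone rank of the unique disjointness
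matrix, arXiv:2607.27014 (2026).

\bibitem{Minty}
G.~J. Minty, On the axiomatic foundations of the theories of directed linear
graphs, electrical networks and network-programming, J.~Math.\ Mech.\ 15 (1966)
485--520.

\end{thebibliography}

\end{document}
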